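\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mo}{\operatorname{mo}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ent}{\rightsquigarrow}

\begin{document}

\title[Completeness of flow-induced multivector fields]
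{Completeness of flow-induced multivector fields: universal meshes, transverse meshes and an obstruction for shape-regular meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B30; Secondary: 37C27, 37M21, 52C35.}
\keywords{Combinatorial multivector field, transverse cellular decomposition, hyperplane arrangement, Conley index, Morse decomposition, horseshoe.}

\begin{abstract}
A differential equation induces a combinatorial multivector field on every polyhedral mesh, through the signs of the vector field on the faces.
The Conley theory of this multivector field yields true statements about the flow, but refining the mesh need not make them more informative.
We construct one sequence of meshes on which the induced dynamics converges to the true dynamics for every continuous vector field.
For a given Lipschitz field on a cube in $\RR^n$ we construct meshes which are transverse away from the equilibria and reach accuracy $O(h)$ with the optimal number $O(h^{-n})$ of cells.
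In contrast, a shape-regular sequence converges for at most finitely many nonsingular direction fields.
On our meshes the induced fields recover the chain recurrent set and every Morse decomposition with its Conley indices, and they certify every hyperbolic periodic orbit and horseshoe.
A smooth flow in $\RR^3$ has positive entropy on a compact invariant set if and only if it has such a certificate of chaos.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Combinatorial vector fields were introduced by R.~Forman \cite{Fo} as a finite counterpart of flows.
M.~Mrozek \cite{Mr} extended them to multivector fields, and M.~Lipi\'nski, J.~Kubica, M.~Mrozek and Th.~Wanner \cite{LKMW} developed a Conley theory for multivector fields on finite topological spaces.
One purpose of this theory is to prove theorems about differential equations by finite computations.
One divides the phase space into cells, records in which directions the vector field crosses their faces, and analyzes the resulting multivector field.
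No trajectory has to be enclosed by rigorous integration.

This method goes back to M.~Eidenschink \cite{Ei} and to E.~Boczko, W.~Kalies and K.~Mischaikow \cite{BKM}, who gave local conditions on a triangulation under which the chain recurrent set is well approximated.
It was connected with multivector fields in \cite{MSTW}, where periodic orbits are obtained from a decomposition transverse to the flow, and an algorithm for the plane was given in \cite{WSLLM}.
Recently, J.~Thorpe and Th.~Wanner \cite{TW1,TW2} removed the transversality assumption.
They proved that a flow induces a finest multivector field on a given cellular decomposition, and that locally closed unions of its multivectors give isolating blocks with the correct Conley index.
Hence, the method is sound.

Whether it is complete is a different question.
Combinatorial models based on rigorous integration converge on any sequence of grids whose diameters tend to zero \cite{KMV}.
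This fails for models based on signs.
It is observed in \cite{TW2} that the induced field can remain coarse at every resolution, and the meshes used there for periodic orbits are tailored to the individual examples.
The choice of the decomposition is singled out as the crucial step in \cite{MSTW}.
Constructing from an equation a multivector field which both respects the flow and detects its dynamics is named as the remaining challenge in \cite{MSW}; see also the flow modeling question in \cite{MW}.
To our knowledge, it was not known whether a general vector field admits meshes on which the induced dynamics converges.

In this paper we prove that the method is complete in every dimension.
There are convergent meshes which do not depend on the vector field.
There are also transverse convergent meshes, adapted to the field, whose size has the smallest possible order.
On either kind of mesh one recovers Morse decompositions, Conley indices, hyperbolic periodic orbits and horseshoes.
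Finally, we prove that no sequence of meshes with bounded aspect ratios works for all vector fields, which explains why the usual refinement procedures fail.

Several of our tools have predecessors.
Hypersurfaces crossed in one direction only appear as firewalls in \cite{TW2}, and sign conditions on families of functions are used for finite abstractions in control theory \cite{TK,WS}.
Thurston's jiggling lemma \cite{Th} gives transverse triangulations, but no control of their paths.
The minimal multivector field and the passage to isolating blocks in Section~\ref{sec:induced} are variants of results of \cite{TW1,TW2}, and we include proofs for our setting.
The certificate in Section~\ref{sec:chaos} combines the cyclic decompositions of \cite{MSTW,TW2} with ideas from \cite{Sr,MSWe} on the homology of Poincar\'e maps.
What is new there is that a certificate always exists.

Section~\ref{sec:main} describes the results, and Section~\ref{sec:prelim} collects background material.
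Induced multivector fields are studied in Section~\ref{sec:induced}.
Universal, transverse and shape-regular meshes are treated in Sections~\ref{sec:universal}, \ref{sec:transverse} and~\ref{sec:regular}.
Section~\ref{sec:morse} deals with Morse decompositions, and Section~\ref{sec:chaos} with periodic orbits and chaos.

\section{Main results}\label{sec:main}

\subsection{A constant vector field in the plane}
Consider $f=(2,1)$ on the square grid of size $h$.
Each induced multivector consists of a square, its left and bottom edges, and its lower left vertex.
A path may move right and up in any order.
Therefore, the paths starting at the origin fill a quadrant, however small $h$ is.

Now add the lines $x-y\in h\ZZ$ and $3y-x\in h\ZZ$.
Both linear forms increase along $f$, so no path crosses these lines in the decreasing direction.
Up to an error $O(h)$, the paths are now confined to the sector $x/3\le y\le x$.
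More directions give narrower sectors.
Moreover, the same lines serve all vector fields, because a line is a one-way barrier wherever it is not tangent to the field.

\subsection{Three kinds of meshes}
We call a mesh \emph{$\eps$-accurate} for $f$ if every path of the induced multivector field is followed, within distance $\eps$, by a curve $\xi$ with $|\xi'-f(\xi)|\le\eps$ (Definition~\ref{def:acc}).
A sequence of meshes \emph{resolves} $f$ if its accuracy tends to zero.
We prove the following.
\begin{enumerate}[(A)]
\item The meshes cut out by the hyperplanes $a\cdot x=b$ with integer coefficients and $0<|a|_\infty\le k$ resolve every continuous vector field as $k\to\infty$ (Corollary~\ref{cor:farey}).
\item Every Lipschitz field on a cube has an $O(h)$-accurate mesh of $O(h^{-n})$ convex cells whose faces of codimension one are transverse to the field, except where $|f|=O(h)$. The number of cells is of optimal order (Theorem~\ref{thm:transverse}).
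\item A shape-regular sequence of meshes of a connected region resolves only finitely many nonsingular direction fields (Theorem~\ref{thm:rigid}). It also fails to localize some attracting periodic orbit (Corollary~\ref{cor:cycles}).
\end{enumerate}
Accuracy passes to subdivisions, so the convergence statements in (A) and (B) also hold for triangulations.
We do not claim that these triangulations are transverse.
The meshes in (A) have polynomial size for fixed $n$, but they are much larger than those in (B).

\subsection{What the induced fields recover}
On every resolving sequence, the induced fields recover the chain recurrent set and each Morse decomposition, including its flow-defined order, isolating blocks and Conley indices (Theorem~\ref{thm:morse}).
If all equilibria are hyperbolic, one multivector field on each mesh serves all isolated invariant sets (Proposition~\ref{prop:small}).
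The induced fields also see inside Morse sets.
Traces of matrices computed from the cells give the fixed point indices of periodic orbits with prescribed itineraries (Theorems~\ref{thm:lefschetz} and~\ref{thm:cyclic}).
In dimension three this characterizes positive entropy (Corollary~\ref{cor:chaos}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Meshes}
A \emph{mesh} is a finite partition $X$ of a compact subset of $\RR^n$ into relatively open convex polytopes, called \emph{cells}, such that the Euclidean closure $\bar\sigma$ of each cell is a union of cells.
We write $\sigma\le\tau$ if $\sigma\subset\bar\tau$.
This order makes $X$ a finite $T_0$ space, whose locally closed sets are the order-convex sets.
For $A\subset X$ we denote by $\cl A$ its closure in $X$, by $\mo A:=\cl A\setminus A$ its mouth, and by $|A|$ the union of its cells.
Closed subsets of $X$ are again meshes, called \emph{subcomplexes}.
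For a compact $N\subset|X|$ we let $X^N$ be the subcomplex of cells contained in $N$.

Barycentric subdivision realizes the order complex of $X$.
Thus, for locally closed $A$,
\[
 H(A):=H(\cl A,\mo A)\cong H(|\cl A|,|\mo A|).
\]
This is the reduced homology of the one-point compactification $|A|^+=|\cl A|/|\mo A|$, and it can be computed from cellular chains.

For $\sigma\le\tau$ and $y\in\sigma$, let $T_\sigma\tau$ be the set of vectors $w$ with $y+sw\in\bar\tau$ for small $s>0$.
It is a closed convex cone containing $\bar\tau-y$.
It does not depend on $y$, because $\sigma$ lies in the relative interior of one face of the polytope $\bar\tau$.

\subsection{Multivector fields}
We follow \cite{LKMW}.
A \emph{multivector field} $\cV$ on $X$ is a partition into locally closed sets.
Its \emph{paths} are the paths of the digraph $\Pi_\cV(\sigma):=\cl\sigma\cup[\sigma]_\cV$, where $[\sigma]_\cV$ is the multivector containing $\sigma$.
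By a \emph{component} we mean a strongly connected component of this digraph.
A set is \emph{$\cV$-compatible} if it is a union of multivectors.
Components are locally closed and $\cV$-compatible.

If $A$ is locally closed and $\cV$-compatible, then $(\cl A,\mo A)$ satisfies the axioms of an index pair for the combinatorial invariant part $\Inv_\cV A$.
By \cite[Section~5]{LKMW}, this set is isolated and its Conley index is
\begin{equation}\label{eq:con}
 \Con(\Inv_\cV A)\cong H(A).
\end{equation}

\subsection{Flows}
All vector fields $f:\RR^n\to\RR^n$ are bounded and uniformly continuous.
Since meshes are compact, this is only a normalization.
An \emph{$\eps$-solution} is a Lipschitz curve $\xi$ with $|\xi'-f(\xi)|\le\eps$ almost everywhere.

Whenever we mention the flow $\varphi$ of $f$, we assume that solutions are unique.
In this case the Arzel\`a--Ascoli theorem gives the following.
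If $\xi_k$ are $\eps_k$-solutions in a fixed bounded set and $\eps_k\to0$, then for each $T$
\begin{equation}\label{eq:window}
 \sup_{s}\sup_{|t|\le T}|\xi_k(s+t)-\varphi(t,\xi_k(s))|\to0,
\end{equation}
where $s$ and $s+t$ range over the domain of $\xi_k$.

We use the following facts from \cite{Co}.
A compact set $N$ is an \emph{isolating block} if the orbit of each boundary point leaves $N$ immediately in forward or in backward time, and the set $L$ of points leaving immediately in forward time is closed.
Then $H(N,L)$ is the homology Conley index $CH(\Inv N)$.
If $\Inv N=\varnothing$, the exit time is continuous and defines a strong deformation retraction of $N$ onto $L$.

Let $\{M_p\}_{p\in\PP}$ be a Morse decomposition of an isolated invariant set $S$.
For $I\subset\PP$ let $M(I)$ be the set of points of $S$ with both limit sets in $\bigcup_{p\in I}M_p$.
This set is an isolated invariant set if $I$ is convex, an attractor in $S$ if $I$ is a down set, and a repeller in $S$ if $I$ is an upper set.
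The chain recurrent set $\cR(S)$ of $\varphi|_S$ lies in $\bigcup_pM_p$.
It equals the intersection of the sets $E\cup E^*$, where $E$ runs over the attractors in $S$ and $E^*$ is the dual repeller.

\section{Dynamics of induced multivector fields}\label{sec:induced}

\subsection{Transitions and walks}

\begin{defn}
We write $\sigma\ent\tau$ if $\sigma\le\tau$ and $f(x)\in T_\sigma\tau$ for some $x\in\bar\sigma$.
The \emph{induced multivector field} $\cV(f,X)$ is the finest multivector field in which $\sigma$ and $\tau$ lie in the same multivector whenever $\sigma\ent\tau$.
\end{defn}

The finest field exists, because $\{X\}$ has the required property and the property passes to common refinements.
The relation $\ent$ involves only signs of linear forms in $f$.
A \emph{walk} is a sequence $\sigma_0,\dots,\sigma_m$ in which, for each $i$, either $\sigma_{i+1}\le\sigma_i$ or $\sigma_i\ent\sigma_{i+1}$.
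It is \emph{closed} if $\sigma_m=\sigma_0$.

\begin{prop}\label{prop:walk}
Every walk is a path of $\cV(f,X)$.
Any two cells of a multivector are joined by a walk inside it.
In particular, every path is a subsequence of a walk with the same endpoints.
\end{prop}
\begin{proof}
The first claim is clear.
Split a multivector $V$ into the classes of cells which are mutually reachable by walks in $V$.
If $\sigma\ent\tau$ in $V$, then $\sigma,\tau$ are in one class, because $\sigma\le\tau$.
If $\sigma\le\sigma'\le\tau$ with $\sigma,\tau$ in one class, then $\sigma'\in V$, and the walk $\tau,\sigma',\sigma$ shows that $\sigma'$ is in this class.
So the classes are convex, and by minimality there is only one.
\end{proof}

\begin{lem}\label{lem:orbit}
Let $\xi:[0,T]\to|X|$ solve $\xi'=f(\xi)$.
\begin{enumerate}[(i)]
\item If $t<T$ and $\xi(t)\in\sigma$, then for all small $s>0$ the cell $\tau$ containing $\xi(t+s)$ satisfies $\sigma\ent\tau$.
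\item There is a walk from the cell of $\xi(0)$ to the cell of $\xi(T)$ all of whose cells meet $\xi([0,T])$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $\xi(t+s_j)\in\tau$ for a sequence $s_j\downarrow0$.
Then $\sigma\le\tau$, and the difference quotients at $t$ lie in the closed cone $T_\sigma\tau$.
Hence $f(\xi(t))\in T_\sigma\tau$, which proves (i).

Let $F$ be the set of cells reachable from the cell of $\xi(0)$ by walks as in (ii).
The set of times $t$ with $\xi(t)\in|F|$ is closed, because a walk may pass to any face.
By (i), it contains a right neighborhood of each of its points $t<T$.
So it equals $[0,T]$.
\end{proof}

By (i), each multivector contains the immediate future of its cells.
Thus, $\cV(f,X)$ coarsens the flow-induced field of \cite{TW2}, and our accuracy estimates hold for that field as well.

\subsection{Blocks}
A \emph{block} of $\cV(f,X)$ is a locally closed, compatible set $A$ with $|\cl A|\subset\inte|X|$.

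\begin{prop}\label{prop:block}
If $A$ is a block of $\cV=\cV(f,X)$, then $N:=|\cl A|$ is an isolating block for $\varphi$ with exit set $|\mo A|$.
Consequently, $\Inv N\subset\inte|A|$ and $\Con(\Inv_\cV A)\cong CH(\Inv N)$.
\end{prop}
\begin{proof}
Let $x\in\sigma\in\mo A$.
If $\sigma\ent\tau\in\cl A$, choose $\tau'\in A$ with $\tau\le\tau'$.
Then $\sigma\ent\tau'$, which contradicts compatibility.
By Lemma~\ref{lem:orbit}(i), the orbit of $x$ leaves $N$ immediately.
By the same lemma, points of $|A|$ stay in $|A|$ for a positive time.

It remains to consider a boundary point $x$ of $N$ in a cell $\sigma\in A$.
Put $v:=f(x)$, and take a ball $B\subset|X|$ around $x$ which meets only cells $\ge\sigma$.
A point $z\in N\cap B$ lies in a cell $\sigma'\ge\sigma$, and $\sigma'\in A$ by convexity.
Since $x\in\bar\sigma'$, compatibility gives $v\notin T_{\sigma'}\tau$ for all $\tau\ge\sigma'$ outside $A$.
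Hence $z+sv\in\inte N$ for small $s>0$.
It follows that a segment in $B$ of direction $v$ which starts in $N$ stays in $N$.

Suppose $x-sv\in N\cap B$ for some $s>0$.
Then a slightly later point of the segment to $x$ is interior to $N$.
Translating a small ball around it along $v$ gives $x\in\inte N$, a contradiction.
Therefore, $-v\notin T_\sigma\tau$ for all $\tau\ge\sigma$ in $\cl A$.
By Lemma~\ref{lem:orbit}(i), applied with difference quotients at $x$ in backward time, the orbit of $x$ leaves $N$ immediately in the past.
The last claim follows from \eqref{eq:con}.
\end{proof}

\subsection{Accuracy and barriers}

\begin{defn}\label{def:acc}
A mesh $X$ is \emph{$\eps$-accurate} for $f$ if for every walk $\sigma_0,\dots,\sigma_m$ there are an $\eps$-solution $\xi:[0,T]\to\RR^n$ and times $0=s_0\le\dots\le s_{m+1}=T$ such that
\[
 |x-\xi(s)|\le\eps\quad\text{for all } x\in\sigma_i,\ s\in[s_i,s_{i+1}].
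\]
We say that $\xi$ \emph{tracks} the walk.
A sequence $(X_k)$ \emph{resolves} $f$ if $X_k$ is $\eps_k$-accurate with $\eps_k\to0$.
\end{defn}

Subcomplexes of an $\eps$-accurate mesh are $\eps$-accurate.
So are its subdivisions.
Indeed, if cells $\sigma'\le\tau'$ of a subdivision lie in cells $\sigma,\tau$ of $X$, then $\sigma\le\tau$ and $T_{\sigma'}\tau'\subset T_\sigma\tau$.
Hence, walks in the subdivision project to walks in $X$.

\begin{lem}\label{lem:barrier}
Let $g$ be continuous and piecewise affine near the closures of the cells of a walk $\sigma_0,\dots,\sigma_m$, and let $c\in\RR$.
Assume that for every $i$
\begin{enumerate}[(a)]
\item the sign of $g-c$, taken in $\{-,0,+\}$, is constant on $\sigma_i$,
\item for all $y\in\sigma_i$ and $x\in\bar\sigma_i$, the one-sided derivative of $g$ at $y$ in the direction $f(x)$ is positive.
\end{enumerate}
If $g\ge c$ at some point of $\sigma_0$, then $g\ge c$ on every $\sigma_i$.
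\end{lem}
\begin{proof}
The inequality holds on $\sigma_0$ by (a), and it passes to faces by continuity.
Suppose $\sigma_i\ent\sigma_{i+1}$, with $g\ge c$ on $\sigma_i$ but not on $\sigma_{i+1}$.
By (a), we have $g\le c$ on $\bar\sigma_{i+1}$.
Take $y\in\sigma_i$, and $x\in\bar\sigma_i$ with $f(x)\in T_{\sigma_i}\sigma_{i+1}$.
Then $g(y+sf(x))\le c\le g(y)$ for small $s>0$, which contradicts (b).
\end{proof}

\section{Universal meshes}\label{sec:universal}

\begin{defn}
Let $0<\alpha\le1/3$ and $r>0$.
A mesh $X$ is \emph{$(\alpha,r)$-sliced} if for each $y\in|X|$ and each unit vector $\nu_0$ there are a unit vector $\nu$ and a number $c$ such that
\[
 |\nu-\nu_0|\le\alpha,\qquad \nu\cdot y-\alpha r\le c\le\nu\cdot y,
\]
and $\nu\cdot x-c$ has constant sign on every cell.
\end{defn}

The cells of such a mesh have diameter at most $r/2$.
To see this, take $y\ne z$ in one cell and $\nu_0=(y-z)/|y-z|$.
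Then $\nu\cdot z\ge c$, so that $(1-\alpha)|y-z|\le\nu\cdot(y-z)\le\alpha r$.

\begin{thm}\label{thm:universal}
An $(\alpha,r)$-sliced mesh is $\eps$-accurate for every vector field $f$, with
\[
 \eps=4\alpha\sup|f|+3\omega+4r,\qquad
 \omega:=\sup_{|x-x'|\le2r}|f(x)-f(x')|.
\]
\end{thm}
\begin{proof}
Consider a walk $\sigma_0,\dots,\sigma_m$ and choose $x_i\in\sigma_i$.
Of two consecutive cells one is a face of the other, so $|x_{i+1}-x_i|\le r/2$.
Put $i_0=0$ and, as long as possible, let $i_{j+1}$ be the first index $i>i_j$ with $|x_i-x_{i_j}|\ge r$.
Write $y_j:=x_{i_j}$.
Then $r\le|y_{j+1}-y_j|\le3r/2$, and the cells $\sigma_i$ with $i_j\le i\le i_{j+1}$ lie in the closed ball of radius $2r$ around $y_j$.

Fix $j$, put $v:=f(y_j)$, and let $u$ be the unit vector from $y_j$ towards $y_{j+1}$.
Assume $v\ne0$, and put $e:=v/|v|$ and $\beta:=|e-u|$.
We claim that
\begin{equation}\label{eq:angle}
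 \beta\le4\alpha+2\omega/|v|.
\end{equation}
Suppose not.
The unit vector $\nu_0:=(e-u)/\beta$ satisfies $\nu_0\cdot e=\beta/2=-\nu_0\cdot u$.
Choose $\nu$ and $c$ for $y_j$ and $\nu_0$.
Then $\nu\cdot v\ge(\beta/2-\alpha)|v|>\omega$, so $\nu\cdot f>0$ on the ball.
Lemma~\ref{lem:barrier} gives $\nu\cdot y_{j+1}\ge c\ge\nu\cdot y_j-\alpha r$.
But $\nu\cdot u\le\alpha-\beta/2<-\alpha$, and therefore $\nu\cdot(y_{j+1}-y_j)<-\alpha r$.
This contradiction proves \eqref{eq:angle}.

Let $\xi$ be the polygon through the points $y_j$, whose $j$th side is traversed with speed $|v|$, or with speed $r$ if $v=0$.
On this side $|\xi'-f(\xi)|$ is at most $\beta|v|+\omega\le4\alpha|v|+3\omega$ in the first case, and at most $r+\omega$ in the second.
Assign to $\sigma_{i_j}$ the time interval of the $j$th side, and assign intervals of length zero to all other cells.
Each cell then lies within $4r$ of $\xi$ during its interval.
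\end{proof}

Let $\mathfrak F_k$ be the decomposition of $\RR^n$ by all hyperplanes
\[
 a\cdot x=b,\qquad a\in\ZZ^n,\quad 0<|a|_\infty\le k,\quad b\in\ZZ.
\]
A cube with integer vertices is a finite subcomplex of $\mathfrak F_k$.
It meets $O(k^{n+1})$ of the hyperplanes, so it has $O(k^{n(n+1)})$ cells.

\begin{cor}\label{cor:farey}
Every sequence of finite subcomplexes $X_k\subset\mathfrak F_k$ resolves every vector field.
For a Lipschitz field the accuracy is $O(k^{-1/2})$.
\end{cor}
\begin{proof}
Let $k\ge\max\{18,n\}$.
Given $y$ and $\nu_0$, let $a$ be a lattice point nearest to $k\nu_0$, and put $\nu:=a/|a|$ and $c:=\lfloor a\cdot y\rfloor/|a|$.
We have $|a|_\infty\le k$ and $|a-k\nu_0|\le\sqrt n/2$.
Hence $|\nu-\nu_0|\le\sqrt n/k$ and $0\le\nu\cdot y-c\le2/k$.
So $X_k$ is $(\alpha,r)$-sliced with $\alpha=r=\sqrt{2/k}$.
\end{proof}

We note two variants.
First, by compactness, the initial segments of any dense sequence of hyperplanes cut a cube into $(\alpha,r)$-sliced meshes with $\alpha,r\to0$.
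This applies almost surely to independent random hyperplanes whose distribution has full support.
Second, one may enlarge $\ent$ by admitting vectors within distance $\delta$ of $f(x)$.
This adds $2\delta$ to $\eps$ in the proof above, and blocks of the coarser field are still blocks of $\cV(f,X)$.
Thus, interval arithmetic or sampled values with a known error bound are sufficient.

\section{Transverse meshes of optimal size}\label{sec:transverse}

Each cell of an $\eps$-accurate mesh lies in a ball of radius $\eps$.
So the number of cells needed to cover a cube is at least a constant times $\eps^{-n}$.
We show that this order is attained.

\begin{thm}\label{thm:transverse}
Let $f$ be Lipschitz and let $Q\subset\RR^n$ be a cube.
There is a constant $C$ such that for every $h\in(0,1]$ there exists a mesh $X$ with $Q\subset|X|$ and the following properties.
\begin{enumerate}[(i)]
\item $X$ has at most $Ch^{-n}$ cells.
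\item $X$ is $Ch$-accurate for $f$.
\item If $\sigma$ is a cell of dimension $n-1$, $x\in\bar\sigma$ and $|f(x)|\ge Ch$, then $f(x)$ is not parallel to $\sigma$.
\end{enumerate}
\end{thm}
\begin{proof}
Dividing $f$ by a positive constant does not change the walks, so we may assume that $f$ is $1$-Lipschitz.
Put $\kappa:=1/(32n)$, and let $K$ be a sufficiently large constant depending only on $n$.

\smallskip\noindent\emph{Step 1. Bricks.}
For each $p\in h\ZZ^n$ with $\dist(p,Q)\le\sqrt n\,h$ take a closed cube with center $p$ and edge length $\sqrt n\,h$.
If $f(p)\ne0$, orient it so that $f(p)$ is parallel to a main diagonal.
We call these cubes \emph{bricks}.
There are $O(h^{-n})$ of them, they have diameter $nh$, each meets $O(1)$ others, and their union $\Omega$ contains $Q$.
A unit normal $\nu$ of a facet of the brick at $p$ satisfies $|\nu\cdot f(p)|=|f(p)|/\sqrt n$.
For large $K$ we get
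\begin{equation}\label{eq:brick}
 \nu\cdot f(x)\ne0\quad\text{whenever } |x-p|\le2nh\text{ and }|f(x)|\ge Kh.
\end{equation}

\smallskip\noindent\emph{Step 2. Piecewise affine flow boxes.}
Put $\lambda(x):=\kappa|f(x)|$.
Choose a maximal set $Y$ of points $y\in\Omega$ with $|f(y)|\ge Kh$ for which the balls $B(y,\lambda(y)/20)$ are disjoint.
The function $\lambda$ is $\kappa$-Lipschitz.
Hence, each $x\in\Omega$ with $|f(x)|\ge Kh$ satisfies
\begin{equation}\label{eq:cover}
 |x-y|\le\lambda(y)/8\quad\text{for some }y\in Y.
\end{equation}
Put $U_y:=B(y,\lambda(y)/2)$.
If $U_y$ meets the brick at $p$, then $|y-p|\le\lambda(y)$ and $\lambda(y)/\lambda(p)\in[1/2,2]$.
Comparing volumes, we see that each brick meets $O(1)$ of the balls $U_y$.

Fix $y\in Y$, and write $\lambda:=\lambda(y)$, $v:=|f(y)|$ and $F:=f/v$.
Use orthonormal coordinates $(t,z)\in\RR\times\RR^{n-1}$ in which $y=0$ and $F(0)=e_1$.
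Choose $\ell\in h\ZZ\cap[\lambda,2\lambda]$ and put $D:=[-\ell,\ell]^n$.
Note that $F$ is $2\kappa/\ell$-Lipschitz.
Define $\Phi$ on $D\cap h\ZZ^n$ by the Euler scheme
\[
 \Phi(-\ell,z):=(-\ell,z),\qquad
 \Phi(t+h,z):=\Phi(t,z)+hF(\Phi(t,z)).
\]
Induction on $t$ gives, at all lattice points $\zeta$,
\[
 |\Phi(\zeta)-\zeta|\le\ell/4,\qquad |F(\Phi(\zeta))-e_1|\le4\sqrt n\,\kappa.
\]
Indeed, the first bound implies the second, and the second at earlier times bounds $|\Phi(\zeta)-\zeta|$ by $8\sqrt n\,\kappa\ell$.
The discrete Gronwall inequality gives
\[
 |\Phi(t,z')-\Phi(t,z)-(0,z'-z)|\le(e^{4\kappa}-1)|z'-z|\le8\kappa|z'-z|.
\]

Extend $\Phi$ affinely over the Freudenthal triangulation of $D$ with step $h$.
Each of its simplices has an edge in each coordinate direction, so the partial derivatives of $\Phi$ are difference quotients along lattice edges.
The above bounds yield $\|D\Phi-\mathrm{Id}\|\le8n\kappa=1/4$.
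Thus, $\Phi$ is a piecewise affine homeomorphism onto its image, and by the contraction principle this image contains $B(y,3\ell/4)\supset U_y$.
Let $\Psi=(\Psi_1,\dots,\Psi_n)$ be the inverse of $\Phi$.

We call the images of the simplices the \emph{tiles} of $y$.
A tile $\Delta$ has diameter at most $2nh$, and it has a vertex $q$ such that
\begin{equation}\label{eq:euler}
 \partial_1\Phi=F(q)\quad\text{on }\Psi(\Delta).
\end{equation}
The linear part $L$ of $\Psi|_\Delta$ satisfies $\|L\|\le4/3$ and $LF(q)=e_1$.
Put $\mu:=8nh/v$, so that $\mu<1$ and $\mu\ell\le h/2$.
If $\dist(x,\Delta)\le nh$, then $|x-q|\le3nh$, and so $|LF(x)-e_1|\le\mu/2$.
Consider the $2n-1$ \emph{barrier functions}
\[
 \Psi_1,\qquad \mu\Psi_1\pm\Psi_j\quad(2\le j\le n).
\]
For such a function $g$, let $g_\Delta$ be the affine extension of $g|_\Delta$.
Since $\mu(1-\mu/2)-\mu/2>0$, we obtain
\begin{equation}\label{eq:increase}
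 \nabla g_\Delta\cdot f(x)>0\quad\text{whenever }\dist(x,\Delta)\le nh.
\end{equation}

\smallskip\noindent\emph{Step 3. The mesh.}
For a brick $P$ let $\cH_P$ consist of the following hyperplanes.
\begin{enumerate}[(a)]
\item The facet hyperplanes of all bricks meeting $P$, including $P$ itself.
\item The hyperplanes $\{g_\Delta=c\}$ which meet $P$. Here $c\in h\ZZ$, the ball $U_y$ meets $P$, the function $g$ is a barrier function of $y$, and $\Delta$ is a tile of $y$ meeting $P$.
\end{enumerate}
The brick meets $O(1)$ such balls and tiles, and $|\nabla g_\Delta|\le3$.
Hence $\cH_P$ has $O(1)$ elements.

For $x\in\Omega$ let $\cH(x)$ be the union of the $\cH_P$ over all bricks $P\ni x$.
Let $\sigma(x)$ be the relatively open cell of the arrangement $\cH(x)$ which contains $x$.
By (a), each $x'\in\sigma(x)$ lies in exactly the same bricks as $x$, so $\sigma(x')=\sigma(x)$.
Thus, these sets partition $\Omega$.
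If $x'$ is in the closure of $\sigma(x)$, then $\cH(x')\supset\cH(x)$, and therefore $\sigma(x')$ lies in this closure.
We have obtained a mesh $X$ with $|X|=\Omega$.

Every cell lies in a brick, and every brick contains $O(1)$ cells.
This proves (i).
A cell of dimension $n-1$ lies in a hyperplane of $\cH_P$ for some brick $P$ containing the cell.
So (iii) follows from \eqref{eq:brick} and \eqref{eq:increase}.

\smallskip\noindent\emph{Step 4. Walks in a flow box.}
Let $\bar\sigma\subset U_y$, let $g$ be a barrier function of $y$, and let $c\in h\ZZ$.
We claim that $g-c$ has constant sign on $\sigma$.
Otherwise $\sigma$ contains a point with $g=c$ and a point with $g\ne c$.
The segment between them has a subsegment in a single tile $\Delta$ with $g_\Delta=c$ at exactly one end.
But $\{g_\Delta=c\}$ belongs to $\cH_P$ for a brick $P\supset\sigma$, so it either contains $\sigma$ or misses it.
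This proves the claim.

By the claim and \eqref{eq:increase}, Lemma~\ref{lem:barrier} applies to $g$, to every $c\in h\ZZ$, and to every walk whose closed cells lie in $U_y$.
Hence $g$ never drops by more than $h$ along such a walk.
Choose $x_i\in\sigma_i$ and write $\Psi(x_i)=(t_i,z_i)$.
For $i\le i'$ we get
\begin{equation}\label{eq:box}
 t_{i'}\ge t_i-h,\qquad |z_{i'}-z_i|_\infty\le\mu(t_{i'}-t_i)+h\le2h.
\end{equation}

\smallskip\noindent\emph{Step 5. Tracking.}
Let $\sigma_0,\dots,\sigma_m$ be any walk and choose $x_i\in\sigma_i$, so that $|x_{i+1}-x_i|\le nh$.
We build $\xi$ piece by piece, starting at $x_0$.
Assume it has reached $x_a$ with $a<m$.
If $|f(x_a)|<Kh$, move straight to $x_{a+1}$ with speed $h$.
On this piece $|\xi'-f(\xi)|\le(1+K+n)h$.

Otherwise, choose $y$ for $x_a$ by \eqref{eq:cover} and use the notation of Step~2.
Let $b$ be the first index after $a$ with $|x_b-y|\ge\lambda/4$, assuming first that it exists.
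Since $\lambda\ge\kappa Kh$ and $K$ is large, the closures of $\sigma_a,\dots,\sigma_b$ lie in $U_y$.
Moreover, $|\Psi(x_b)-\Psi(x_a)|\ge\lambda/10$, so \eqref{eq:box} forces $t_b-t_a\ge\lambda/20$.
Traverse the segment from $(t_a,z_a)$ to $(t_b,z_b)$ with $dt/ds=v$, and let $\xi$ be its image under $\Phi$.
By \eqref{eq:euler} and \eqref{eq:box},
\[
 \xi'=f(q)+O(vh/\lambda)=f(\xi)+O(h),
\]
where $q$ is a vertex of the current tile.
The numbers $t_i^*:=\min\{t_b,\max_{a\le j\le i}t_j\}$ are nondecreasing from $t_a$ to $t_b$, and $|t_i^*-t_i|\le h$ by \eqref{eq:box}.
Assign to $\sigma_i$, for $a\le i<b$, the time during which $t\in[t_i^*,t_{i+1}^*]$.
Then $\sigma_i$ lies within $O(h)$ of $\xi$ during this time, and the piece ends at $x_b$.

If $b$ does not exist, the rest of the walk lies in $U_y$.
Put $t_i^*:=\max_{a\le j\le i}t_j$ and finish with the curve $\Phi(t,z_a)$, $t\in[t_a,t_m^*]$.
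The same estimates apply, and (ii) follows.
\end{proof}

\section{Shape-regular meshes}\label{sec:regular}

A mesh is \emph{$\rho$-regular} if each $n$-dimensional cell $\tau$ contains an open ball of radius $\rho\diam\tau$.
The cells may have very different sizes.
Cubical grids and triangulations with bounded aspect ratios are examples.

Let $f,\tilde f$ be vector fields which do not vanish at $x_0$, and let $e,\tilde e$ be their unit directions at $x_0$.

\begin{lem}\label{lem:common}
Assume $|e-\tilde e|<\rho$.
Then the following holds for all small $R>0$.
Let $X$ be a $\rho$-regular mesh covering $B(x_0,2R)$, with cells of diameter at most $R/10$.
Then there are $n$-cells $\tau_0$ and $\tau_*$, with $x_0\in\bar\tau_0$ and $\tau_*\cap B(x_0,R)=\varnothing$, such that both $f$ and $\tilde f$ have a walk in $B(x_0,2R)$ from $\tau_0$ to $\tau_*$.
\end{lem}
\begin{proof}
Choose $\eta>0$ with $|e-\tilde e|+2\eta<\rho$.
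Let $R$ be so small that the directions of $f$ and $\tilde f$ on $B(x_0,2R)$ are within $\eta$ of $e$ and $\tilde e$, respectively.

Let $\tau$ be an $n$-cell which meets $B(x_0,R)$, has diameter $d$, and contains $B(q,\rho d)$.
Choose a point $z$ in some $n$-cell $\tau'$ with $|z-q-de|<\eta d$.
Follow a solution of $f$, and a solution of $\tilde f$, backward from $z$ for arc length $d$.
Both end within $(2\eta+|e-\tilde e|)d<\rho d$ of $q$, hence in $\tau$.
By Lemma~\ref{lem:orbit}, both fields have a walk from $\tau$ to $\tau'$, and these walks lie in $B(x_0,2R)$.
Moreover,
\[
 e\cdot z>e\cdot q+(1-\rho)d\ge\max_{x\in\bar\tau}e\cdot x,
\]
where the last inequality holds because $q-\rho de\in\bar\tau$.
So the maximum of $e\cdot x$ over $\bar\tau'$ exceeds that over $\bar\tau$.

Iterate this step, starting from any $n$-cell $\tau_0$ with $x_0\in\bar\tau_0$.
No cell repeats, so we arrive at a cell which misses $B(x_0,R)$.
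\end{proof}

\begin{thm}\label{thm:rigid}
Let $(X_k)$ be a sequence of $\rho$-regular meshes covering a connected open set $U$.
If it resolves $f$ and $\tilde f$, then at each point of $U$ where both are nonzero their directions either coincide or differ by at least $\rho$.
Consequently, the fields without zeros in $U$ which are resolved by $(X_k)$ have at most $(1+2/\rho)^n$ distinct direction fields on $U$.
\end{thm}
\begin{proof}
Assume $|e-\tilde e|<\rho$ at $x_0\in U$, and fix a small $R$.
For large $k$, Lemma~\ref{lem:common} gives a point $z_k\in\tau_*$ with $R\le|z_k-x_0|\le2R$.
The curve tracking the walk of $f$ runs from within $\eps_k$ of $x_0$ to within $\eps_k$ of $z_k$.
Its velocity differs from $f(x_0)$ by at most $\omega_R+\eps_k$, where $\omega_R$ is the oscillation of $f$ on $B(x_0,3R)$.
Hence the direction of $z_k-x_0$ is within $2\omega_R/|f(x_0)|+o(1)$ of $e$.
The analogous estimate holds for $\tilde f$ and $\tilde e$.
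Letting first $k\to\infty$ and then $R\to0$, we get $e=\tilde e$.

If neither field vanishes in $U$, the distance between their directions is continuous and omits the interval $(0,\rho)$.
So it is identically zero or everywhere at least $\rho$.
Finally, a $\rho$-separated subset of the unit sphere has at most $(1+2/\rho)^n$ points.
\end{proof}

This proof uses only transitions made by actual solutions, so a sharper test for transitions cannot remove the obstruction.
The failure is also visible in the Morse sets.

\begin{cor}\label{cor:cycles}
Let $\gamma$ be an asymptotically stable periodic orbit of $f$.
Let $\tilde f$ and $\tilde\gamma$ be obtained by a rotation about a point $x_0\in\gamma$ such that $0<|e-\tilde e|<\rho$.
Let $Q$ be a cube containing both orbits in its interior.
Then there is a $d>0$ with the following property.
For every sufficiently fine $\rho$-regular mesh $X$ of $Q$, the component of $\cV(f,X)$ containing $\gamma$ or the component of $\cV(\tilde f,X)$ containing $\tilde\gamma$ has a point at distance at least $d$ from its orbit.
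\end{cor}
\begin{proof}
Take $R$ as in Lemma~\ref{lem:common}, and so small that two further conditions hold.
The orbits $\gamma,\tilde\gamma$ meet in $\bar B(x_0,2R)$ only at $x_0$, and under each flow the forward orbits from this ball stay in $Q$ and converge to the respective periodic orbit.
Choose $d<\dist(\gamma\cup\tilde\gamma,\partial Q)$ such that no point $z$ with $R\le|z-x_0|\le2R$ is within $d$ of both orbits.

Suppose both components lie within $d$ of their orbits.
Then they are blocks, and by Proposition~\ref{prop:block} each contains a neighborhood of its orbit.
So both contain $\tau_0$.
For either field, $\tau_*$ is reachable from $\tau_0$, and by Lemma~\ref{lem:orbit} there is a walk from $\tau_*$ back to the component.
Thus $\tau_*$ lies in both components, contrary to the choice of $d$.
\end{proof}

\section{Conley index and Morse decompositions}\label{sec:morse}

In this section and the next, $N$ is an isolating neighborhood of a nonempty invariant set $S$ of $\varphi$.
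We fix a sequence $(X_k)$ of meshes which cover $N$ and resolve $f$, for instance one from Corollary~\ref{cor:farey} or Theorem~\ref{thm:transverse}.
We put $\cV_k:=\cV(f,X_k^N)$.
For large $k$ the set $|X_k^N|$ contains a fixed neighborhood of $S$.

\begin{lem}\label{lem:pseudo}
Let $\xi_k:[a_k,b_k]\to\RR^n$ be $\eps_k$-solutions which stay within $\eps_k$ of $N$, where $\eps_k\to0$.
Assume $\xi_k(a_k)\to x\in S$ and $\xi_k(b_k)\to z\in S$.
Then $\sup\dist(\xi_k,S)\to0$.
If $E$ is an attractor in $S$ containing $x$, or a repeller in $S$ containing $z$, then $\sup\dist(\xi_k,E)\to0$.
\end{lem}
\begin{proof}
Suppose $\xi_k(s_k)\to y$ along a subsequence.
If $s_k-a_k$ or $b_k-s_k$ has a bounded subsequence, then by \eqref{eq:window} the point $y$ lies on the orbit of $x$ or of $z$.
Otherwise \eqref{eq:window} shows that the whole orbit of $y$ lies in $N$.
In both cases $y\in S$.

Let $E$ be an attractor containing $x$.
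Take $\eta>0$ so small that the closed $3\eta$-neighborhood $W$ of $E$ in $S$ misses $E^*$.
There is a $T>0$ such that $\varphi(t,W)$ lies within $\eta$ of $E$ for all $t\ge T$.
For large $k$, the first claim and \eqref{eq:window} give the following implication.
If $\xi_k(s)$ is within $2\eta$ of $E$, then so is $\xi_k(s+t)$ for all admissible $t\in[T,2T]$.
Also, $\xi_k$ is within $2\eta$ of $E$ up to time $a_k+T$, because $E$ is invariant.
By induction it is always within $2\eta$ of $E$.
For a repeller, reverse time.
\end{proof}

We call a set $C$ of cells \emph{active} if $0$ lies in the convex hull of $f(|\cl C|)$.
If $C$ is not active, some linear form increases at a uniform rate along solutions in $|\cl C|$.
Then $|\cl C|$ contains no half-orbit.
In particular, a block with nontrivial Conley index is active.

\begin{thm}\label{thm:morse}
\begin{enumerate}[(i)]
\item For large $k$ the active components of $\cV_k$ are blocks. Their union contains $\cR(S)$, and its closure converges to $\cR(S)$ in the Hausdorff metric.
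\item Let $\{M_p\}_{p\in\PP}$ be a Morse decomposition of $S$.
For large $k$ label each active component by the $p$ for which $M_p$ is nearest to it.
For a nonempty convex $I\subset\PP$ let $A_k(I)$ be the set of cells on paths which begin and end in active components with labels in $I$.
Then, for large $k$, the set $A_k(I)$ is a block and
\[
 \Inv|\cl A_k(I)|=M(I),\qquad \Con(\Inv_{\cV_k}A_k(I))\cong CH(M(I)).
\]
Moreover, $|\cl A_k(I)|\to M(I)$ in the Hausdorff metric.
\item For large $k$, a path from $A_k(\{q\})$ to $A_k(\{p\})$ exists only if $p\le q$. It exists whenever there is a connecting orbit from $M_q$ to $M_p$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $x$ be a limit of points $x_k\in|C_k|$, where the $C_k$ are active components and $k$ runs through a subsequence.
We show that $x\in\cR(S)$.
If $\liminf\diam|C_k|=0$, then $f(x)=0$ and we are done.
Otherwise, by Proposition~\ref{prop:walk}, there are closed walks through the cell of $x_k$ with diameters bounded below.
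Repeat the $k$th walk $2k$ times and track it by a curve $\xi_k$.
Each repetition takes a time bounded below, because the speed is bounded.
Applying \eqref{eq:window} at the middle repetition, we see that $x\in S$.

Let $E$ be an attractor in $S$ with $x\notin E^*$, and take $y\in\omega(x)\subset E$.
By \eqref{eq:window} and a diagonal argument, there are times $a_k<b_k$ with $\xi_k(a_k)\to y$ and $\xi_k(b_k)\to x$.
Lemma~\ref{lem:pseudo} gives $x\in E$.
Thus $x\in\cR(S)$.
In particular, active components are blocks for large $k$.

Now fix a large $k$ and consider an orbit in $S$.
By Lemma~\ref{lem:orbit} it never returns to a component which it has left.
So it stays in one component $C^-$ for all large negative times and in one component $C^+$ for all large positive times.
Both are active, and by Proposition~\ref{prop:block} they contain the respective limit sets in their interiors.
If $C^-=C^+$, the whole orbit lies in this component.
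Hence the nonempty sets $\Inv|\cl C|$, with $C$ active, form a Morse decomposition of $S$.
Their union contains $\cR(S)$, which proves (i).

Components are connected, so by (i) each active component is close to exactly one $M_p$.
The set $A_k(I)$ contains every path with endpoints in it.
Therefore, it is locally closed and $\cV_k$-compatible.
It contains $M(I)$, because for an orbit in $M(I)$ the components $C^\pm$ have labels in $I$.

Let $I^\le$ and $I^\ge$ be the down set and the upper set generated by $I$.
Consider curves tracking walks between active components with labels in $I$.
After passing to a subsequence, their endpoints converge to points of $M(I)$.
By Lemma~\ref{lem:pseudo}, the curves approach both $M(I^\le)$ and $M(I^\ge)$ uniformly.
The intersection of these sets is $M(I)$, since $I$ is convex.
Hence $|\cl A_k(I)|\to M(I)$.
For large $k$ the set $A_k(I)$ is therefore a block inside an isolating neighborhood of $M(I)$.
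Now (ii) follows from Proposition~\ref{prop:block}.

If there are paths from $A_k(\{q\})$ to $A_k(\{p\})$ for infinitely many $k$, then Lemma~\ref{lem:pseudo} shows that $M_p$ meets $M(\{q\}^\le)$.
So $p\le q$.
The remaining claim in (iii) follows from Lemma~\ref{lem:orbit}.
\end{proof}

The trivial Morse decomposition shows that every isolated invariant set is recovered with its index.
We restricted the mesh to $N$ because a multivector can be large for a dynamical reason.
For example, a center in the plane has no small isolating block.
The next result shows that such equilibria are the only obstacle.

\begin{prop}\label{prop:small}
Assume that all $|X_k|$ lie in a compact set $Y$, and that every zero of $f$ in $Y$ is an isolated invariant set.
Then the diameters of the multivectors of $\cV(f,X_k)$ tend uniformly to zero.
For large $k$ the sets $A_k(I)$ are blocks of $\cV(f,X_k)$.
\end{prop}
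\begin{proof}
There is a $d>0$ such that every compact invariant set of diameter at most $2d$ which meets $Y$ is a point.
Otherwise such sets would shrink to a zero of $f$ in $Y$, contrary to its isolation.

Let $\delta_k$ be the largest diameter of a closed walk in $X_k$ of diameter at most $2d$.
We claim that $\delta_k\to0$.
If not, a subsequence of such walks passes through points converging to $x$ and to $y\ne x$.
Repeat and track these walks as in the previous proof.
By \eqref{eq:window}, the orbits of $x$ and $y$ lie in one set of diameter at most $2d$, a contradiction.

Call two cells equivalent if they lie on a closed walk of diameter at most $d$.
For large $k$ we have $\delta_k\le d$, and this is an equivalence relation.
As in Proposition~\ref{prop:walk}, its classes are convex and contain the pairs $\sigma\ent\tau$.
So any two cells of a multivector lie on a closed walk of diameter at most $\delta_k$.
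If one of them is in $A_k(I)$, then for large $k$ this walk lies in $X_k^N$, and hence in $A_k(I)$.
\end{proof}

\section{Periodic orbits and chaos}\label{sec:chaos}

\subsection{Cyclic blocks}
In this section homology has coefficients in a field, and the index $i$ is taken modulo $3$.

\begin{defn}
A \emph{cyclic block} of $\cV(f,X)$ is a block $A$ with a partition into compatible sets $A_0,A_1,A_2$ such that
\begin{enumerate}[label=(C\arabic*)]
\item $\cl A_i\cap A\subset A_i\cup A_{i+1}$,
\item $\cl A_0\cap\cl A_1\cap\cl A_2=\varnothing$,
\item no strongly connected component of the subgraph induced on $A_i$ is active.
\end{enumerate}
Its \emph{sections} are the sets $Z_i:=\cl A_{i-1}\cap A_i$.
A \emph{set of symbols} is a partition of $Z_0$ into relatively closed sets $Z^1,\dots,Z^s$.
\end{defn}

By (C1), each $A_i$ is convex, so it is a block.
An orbit in $\Inv|\cl A_i|$ would eventually stay in one component of $A_i$.
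Hence, (C3) gives $\Inv|\cl A_i|=\varnothing$ and $H(A_i)=0$.
Both $Z_i$ and $Z_{i+1}$ are closed in the set $K_i:=\cl A_i\cap A=A_i\cup Z_{i+1}$.
Since $H(A_i)=0$, the second of the inclusion-induced maps
\[
 H(Z_i)\longrightarrow H(K_i)\longleftarrow H(Z_{i+1})
\]
is an isomorphism.
We obtain maps $P_i:H(Z_i)\to H(Z_{i+1})$.
Let $T_a$ be the projection of $H(Z_0)=\bigoplus_bH(Z^b)$ onto the summand $H(Z^a)$, followed by $P_2P_1P_0$.
For a nonempty word $w=a_1\dots a_m$ put
\[
 \Lambda(w):=\sum_j(-1)^j\tr\big(T_{a_m}\cdots T_{a_1}\,|\,H_j(Z_0)\big).
\]
These numbers are computed by linear algebra from the cells.

Define $\pi:|Z_0|^+\to|Z_0|^+$ by following the orbit of a point until it returns to $|Z_0|$.
If it leaves $|A|$ first, the value is the base point.
A point $x\in|Z_0|$ is \emph{$w$-periodic} if $\pi^m(x)=x$ and $\pi^{j-1}(x)\in|Z^{a_j}|$ for $1\le j\le m$.
Such a point lies on a periodic orbit of $\varphi$.

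\begin{thm}\label{thm:lefschetz}
The map $\pi$ is continuous.
The number $\Lambda(w)$ is the image in the coefficient field of the fixed point index of $\pi^m$ on the set of $w$-periodic points.
In particular, if $\Lambda(w)\ne0$, then $|A|$ contains a periodic orbit with itinerary $w$.
\end{thm}
\begin{proof}
The exit map retracts $|\cl A_i|$ onto $|\mo A_i|=|Z_{i+1}|\cup|\cl A_i\cap\mo A|$ by a strong deformation.
Collapsing $|\cl A_i\cap\mo A|$, we get a deformation retraction of $|K_i|^+$ onto $|Z_{i+1}|^+$.
Its restriction $\pi_i$ to $|Z_i|^+$ is continuous and induces $P_i$.
A point of $|Z_0|$ is a boundary point of $|\cl A_0|$, so its orbit has just entered $|\cl A_0|$.
Thus, an orbit cannot meet $|Z_0|$ again while it stays in $|A_0|$, and $\pi=\pi_2\pi_1\pi_0$.

Points close to $|\mo A|$ leave $|\cl A|$ in a uniformly short time.
By (C2), the time needed to visit all three sets $|\cl A_i|$ is bounded below.
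Hence $\pi$ is constant near the base point.

Let $r_a$ be the identity on $|Z^a|$, and let it send the rest of $|Z_0|^+$ to the base point.
The continuous map $\pi r_{a_m}\cdots\pi r_{a_1}$ has Lefschetz number $1+\Lambda(w)$.
Its fixed points are the base point, which has index $1$, and the $w$-periodic points, near which it agrees with $\pi^m$.
The claim follows from the Lefschetz--Hopf theorem \cite[Chapter~VII]{Do}.
\end{proof}

\subsection{Existence of cyclic blocks}
We say that $S$ is a \emph{suspension} if there is a continuous map $\theta:S\to\RR/\ZZ$ whose lifts increase strictly along orbits.
Then $\Sigma:=\theta^{-1}(0)$ has a first return homeomorphism $\psi$.

\begin{thm}\label{thm:cyclic}
Assume that $S$ is a suspension and that $\Sigma$ is the disjoint union of compact sets $\Sigma^1,\dots,\Sigma^s$.
For all large $k$, the field $\cV_k$ has a cyclic block $A$ with symbols $Z^1,\dots,Z^s$ such that $\Inv|\cl A|=S$.
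Sliding along orbits conjugates $\pi$ on $S\cap|Z_0|$ to $\psi$, and it maps $S\cap|Z^a|$ onto $\Sigma^a$.

If $f$ is $C^1$, and $\psi$ has finitely many periodic points with itinerary $w$, all hyperbolic, then $\Lambda(w)$ is a sum of one sign $\pm1$ for each of them.
\end{thm}
\begin{proof}
Let $A$ be the block given by Theorem~\ref{thm:morse} for the trivial Morse decomposition, so that $|\cl A|\to S$.
Extend $\theta$ continuously to a neighborhood of $S$, and choose a point $x_\sigma$ in each $\sigma\in A$.
All terms $o(1)$ below are uniform as $k\to\infty$.

For a step from $\sigma$ to $\tau$ of a walk in $A$, let $d(\sigma,\tau)$ be the real representative of $\theta(x_\tau)-\theta(x_\sigma)$ near zero.
For a walk $\gamma$ let $d(\gamma)$ be the sum over its steps.
If a curve $\xi$ of duration $T$ tracks $\gamma$, then $d(\gamma)$ differs by $o(1)$ from the increment of a lift of $\theta\circ\xi$.
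Fix $t_0>0$.
Along orbits in $S$ the lift increases by at least some $b>0$ in time $t_0$.
So \eqref{eq:window} gives, for large $k$,
\[
 d(\gamma)\ge\tfrac b2\lfloor T/t_0\rfloor-o(1).
\]
Since $t_0$ is arbitrary, we conclude that
\begin{equation}\label{eq:winding}
 d(\gamma)\ge-o(1),\qquad\text{and}\qquad d(\gamma)=0\ \Rightarrow\ \diam\gamma=o(1).
\end{equation}

Let $l(\sigma)$ be the supremum of $-d(\gamma)$ over all walks $\gamma$ in $A$ which end at $\sigma$.
Then $0\le l(\sigma)\le o(1)$.
Put $\theta^*(\sigma):=\theta(x_\sigma)+l(\sigma)\in\RR/\ZZ$.
Along a step, $\theta^*$ changes by $d(\sigma,\tau)+l(\tau)-l(\sigma)$.
This number is $o(1)$, and it is nonnegative by the definition of $l$.
Define
\[
 A_i:=\{\sigma\in A\mid\theta^*(\sigma)\in[i/3,(i+1)/3)\}.
\]

Every step in $A$ stays in $A_i$ or passes to $A_{i+1}$.
This gives (C1), so the $A_i$ are convex.
If $\sigma\ent\tau$, there are steps in both directions, and so $\theta^*(\sigma)=\theta^*(\tau)$.
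Therefore, splitting the multivectors in $A$ along the $A_i$ keeps all pairs $\sigma\ent\tau$ together.
By minimality nothing is split, that is, each $A_i$ is $\cV_k$-compatible.
On $|\cl A_i|$ the value of $\theta$ is within $o(1)$ of the $i$th arc, which gives (C2).
A closed walk $\gamma$ in $A_i$ has $d(\gamma)=0$.
By \eqref{eq:winding}, the components of $A_i$ have diameter $o(1)$.
Since $f$ has no zeros on $S$, they are not active, and (C3) holds.

On $|Z_i|$ we have $\theta=i/3+o(1)$.
In particular, $|Z_0|$ lies within $o(1)$ of $\Sigma$.
Let $Z^a$ consist of the cells of $Z_0$ close to $\Sigma^a$.
These sets are relatively closed, because the $\Sigma^a$ are a positive distance apart.
Each orbit in $S$ passes through $|Z_0|,|Z_1|,|Z_2|$ cyclically.
Between consecutive visits to $|Z_0|$, the lift of $\theta$ advances by $1+o(1)$.
So the visits to $|Z_0|$ and the visits to $\Sigma$ correspond bijectively, at times differing by $o(1)$.
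This is the required conjugacy.

It remains to compute indices.
All $w$-periodic points lie in $S$.
Let $x\in S\cap|Z_0|$.
Since $x\in\inte|A|$, a neighborhood of $x$ is the union of a relatively open part in $|A_2|$ and a relatively closed part in $|A_0|$.
By Proposition~\ref{prop:block}, for small $t>0$ we have $\varphi(-t,x)\in|A_2|$ and $\varphi(t,x)\notin|\cl A_2|$.
For fixed $t$, the same holds for all points of a small smooth transversal disc through $x$.
Hence each short orbit segment through this disc meets $|Z_0|$ exactly once, at its exit point from $|\cl A_2|$, and this point depends continuously on the segment.
Thus, the flow identifies the disc with a neighborhood of $x$ in $|Z_0|$.
Near a $w$-periodic point, $\pi^m$ is therefore conjugate to a smooth Poincar\'e map.
A hyperbolic fixed point has index $\pm1$, and Theorem~\ref{thm:lefschetz} completes the proof.
\end{proof}

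\subsection{Certificates}
By a \emph{horseshoe} we mean an isolated hyperbolic invariant set which is a suspension of the full shift on two symbols.
By the Birkhoff--Smale theorem, a transverse homoclinic orbit of a hyperbolic periodic orbit yields a horseshoe \cite{FH}.

Take coefficients in $\ZZ/2$.
We call a cyclic block with two symbols \emph{chaotic} if every element of the semigroup generated by $T_1$ and $T_2$ has trace $1$.
This semigroup is finite, so the condition can be checked in finitely many steps.

We also use Katok's horseshoe theorem \cite{Ka}, extended to flows by Lian and Young \cite{LY}.
Suppose a $C^2$ vector field has a compactly supported ergodic measure of positive entropy whose zero Lyapunov exponent is simple.
Then its flow has a hyperbolic set conjugate to a suspended full shift, and hence a horseshoe in the above sense.

\begin{cor}\label{cor:chaos}
Let $f$ be of class $C^1$.
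\begin{enumerate}[(i)]
\item If $S$ is a hyperbolic periodic orbit, then for all large $k$ the field $\cV_k$ has a cyclic block with one symbol and $\Lambda(1)\ne0$ which isolates $S$.
\item If $S$ is a horseshoe, then for all large $k$ the field $\cV_k$ has a chaotic cyclic block which isolates $S$.
Conversely, every chaotic cyclic block isolates an invariant set of positive topological entropy, with periodic orbits of all itineraries.
\item Let $n=3$ and let $f$ be $C^2$.
The flow has positive topological entropy on some compact invariant set if and only if $\cV(f,X)$ has a chaotic cyclic block for some $k$ and some finite subcomplex $X$ of $\mathfrak F_k$.
\end{enumerate}
\end{cor}
\begin{proof}
In (i) and in the first part of (ii), each word is the itinerary of exactly one periodic point of $\psi$.
So these claims follow from Theorem~\ref{thm:cyclic}.

Let $A$ be a chaotic cyclic block and put $S':=\Inv|\cl A|$.
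By Theorem~\ref{thm:lefschetz}, every word is the itinerary of a periodic point.
The itinerary map from the compact set $S'\cap|Z_0|$ to the full shift is continuous, and its image contains all periodic sequences.
Hence it is onto, and $\pi$ has entropy at least $\log2$ on $S'\cap|Z_0|$.
The flow on $S'$ is the suspension of this map with a continuous positive return time.
So it has positive entropy, which proves (ii) and one implication of (iii).

For the other implication, the variational principle gives a compactly supported ergodic measure of positive entropy.
It is not carried by an equilibrium, so its exponent in the direction of the flow is zero.
Ruelle's inequality for the flow and its inverse gives one positive and one negative exponent.
In dimension three the zero exponent is therefore simple, and the flow has a horseshoe.
Now apply (ii) to the meshes of Corollary~\ref{cor:farey}.
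\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM} E.~Boczko, W.~D.~Kalies, K.~Mischaikow. Polygonal approximation of flows. \emph{Topology Appl.} 154 (2007), 2501--2520.

\bibitem{Co} C.~Conley. \emph{Isolated Invariant Sets and the Morse Index}. CBMS Regional Conference Series 38, Amer. Math. Soc., 1978.

\bibitem{Do} A.~Dold. \emph{Lectures on Algebraic Topology}. Springer, 1972.

\bibitem{Ei} M.~Eidenschink. \emph{Exploring Global Dynamics: A Numerical Algorithm Based on the Conley Index Theory}. Ph.D. thesis, Georgia Institute of Technology, 1995.

\bibitem{FH} T.~Fisher, B.~Hasselblatt. \emph{Hyperbolic Flows}. European Mathematical Society, 2019.

\bibitem{Fo} R.~Forman. Combinatorial vector fields and dynamical systems. \emph{Math. Z.} 228 (1998), 629--681.

\bibitem{KMV} W.~D.~Kalies, K.~Mischaikow, R.~C.~A.~M.~VanderVorst. An algorithmic approach to chain recurrence. \emph{Found. Comput. Math.} 5 (2005), 409--449.

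\bibitem{Ka} A.~Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. \emph{Publ. Math. IH\'ES} 51 (1980), 137--173.

\bibitem{LY} Z.~Lian, L.-S.~Young. Lyapunov exponents, periodic orbits, and horseshoes for semiflows on Hilbert spaces. \emph{J. Amer. Math. Soc.} 25 (2012), 637--665.

\bibitem{LKMW} M.~Lipi\'nski, J.~Kubica, M.~Mrozek, T.~Wanner. Conley-Morse-Forman theory for generalized combinatorial multivector fields on finite topological spaces. \emph{J. Appl. Comput. Topol.} 7 (2023), 139--184. arXiv:1911.12698.

\bibitem{Mr} M.~Mrozek. Conley-Morse-Forman theory for combinatorial multivector fields on Lefschetz complexes. \emph{Found. Comput. Math.} 17 (2017), 1585--1633.

\bibitem{MSTW} M.~Mrozek, R.~Srzednicki, J.~Thorpe, T.~Wanner. Combinatorial vs.\ classical dynamics: recurrence. \emph{Commun. Nonlinear Sci. Numer. Simul.} 108 (2022), 106226.

\bibitem{MSW} M.~Mrozek, R.~Srzednicki, T.~Wanner. On detecting periodic orbits and Lorenz-like chaotic dynamics. arXiv:2612.02185, 2026.

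\bibitem{MSWe} M.~Mrozek, R.~Srzednicki, F.~Weilandt. A topological approach to the algorithmic computation of the Conley index for Poincar\'e maps. \emph{SIAM J. Appl. Dyn. Syst.} 14 (2015), 1348--1386.

\bibitem{MW} M.~Mrozek, T.~Wanner. Creating semiflows on simplicial complexes from combinatorial vector fields. \emph{J. Differential Equations} 304 (2021), 375--434.

\bibitem{Sr} R.~Srzednicki. Periodic and bounded solutions in blocks for time-periodic nonautonomous ordinary differential equations. \emph{Nonlinear Anal.} 22 (1994), 707--737.

\bibitem{TW1} J.~Thorpe, T.~Wanner. Finding attracting sets using combinatorial multivector fields. arXiv:2503.23079, 2025.

\bibitem{TW2} J.~Thorpe, T.~Wanner. Global dynamics via multivector fields on Lefschetz complexes. arXiv:2612.08978, 2026.

\bibitem{Th} W.~Thurston. The theory of foliations of codimension greater than one. \emph{Comment. Math. Helv.} 49 (1974), 214--231.

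\bibitem{TK} A.~Tiwari, G.~Khanna. Series of abstractions for hybrid automata. In \emph{Hybrid Systems: Computation and Control}, Lecture Notes in Comput. Sci. 2289, Springer, 2002, 465--478.

\bibitem{WS} R.~Wisniewski, C.~Sloth. Completeness of Lyapunov abstraction. arXiv:1308.5333, 2013.

\bibitem{WSLLM} D.~Woukeng, D.~Sadowski, J.~Le\'skiewicz, M.~Lipi\'nski, M.~Mrozek. Rigorous computation in dynamics based on topological methods for multivector fields. \emph{J. Appl. Comput. Topol.} 8 (2024), 875--908.

\end{thebibliography}

\end{document}
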